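\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\myparagraph}[1]{\subsection*{#1}}
\newcommand{\es}[2]{[#1{\leftarrow}#2]}
\newcommand{\sub}[2]{\{#1{\leftarrow}#2\}}
\newcommand{\pl}[1]{\langle #1\rangle}
\newcommand{\fpl}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\hole}{\pl{\cdot}}
\newcommand{\ev}[1]{\llbracket #1\rrbracket}
\newcommand{\wt}[1]{\lvert #1\rvert}
\newcommand{\fv}{\mathtt{fv}}
\newcommand{\I}{\mathtt{I}}
\newcommand{\tow}{\to_{\mathtt{w}}}
\newcommand{\toy}{\to_{\mathtt{y}}}
\newcommand{\tobv}{\to_{\beta_v}}
\newcommand{\rmul}{\mapsto_{\mathtt{m}}}
\newcommand{\rexp}[1]{\mapsto_{\mathtt{e}_{#1}}}
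\newcommand{\rgc}{\mapsto_{\mathtt{gcv}}}
\newcommand{\rbv}{\mapsto_{\beta_v}}
\newcommand{\eqs}{\simeq_{\mathtt{silly}}}
\newcommand{\eqv}{\simeq_{\mathtt{value}}}

\title{Weighing Values, or Call-by-Silly Without Types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Call-by-silly duplicates arguments as call-by-name does and erases them as call-by-value does. Accattoli and Lancelot proved, by means of multi types, that it has the same contextual equivalence as call-by-value. We give a short proof that needs neither types nor confluence. We put a natural number on every abstraction and let the ordinary call-by-value evaluator add these numbers up. Every step of either calculus preserves the convergence of this evaluator and strictly decreases the number that it returns, and the theorem follows. The same number gives the exact length of the evaluations of the call-by-silly strategy.
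\end{abstract}

\section{Introduction}

Accattoli and Lancelot's \emph{silly substitution calculus} (SSC) \cite{AL} is a weak $\lambda$-calculus with explicit substitutions. It may copy an argument before evaluating it, but may erase it only once it is a value. The resulting mechanism is called \emph{call-by-silly} (CbS). Their main theorem is its \emph{operational equivalence} with call-by-value (CbV): two $\lambda$-terms are contextually equivalent in the SSC if and only if they are so in CbV.

\myparagraph{The Known Proof.}
As far as we know, the only proof is the one in \cite[Sections 5--7]{AL}, which is modeled on Kesner's treatment of call-by-need \cite{Kes}. It introduces a multi type system and shows that typability characterizes termination in each of the two calculi. For the SSC, this takes a grammar of open normal forms, their typability, lemmas for splitting, linear substitution and anti-substitution, subject reduction, and subject expansion. For CbV, substitution, subject reduction, and subject expansion are then proved again.

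\myparagraph{The Idea.}
Consider $t\es xu$. Both calculi must evaluate $u$. Afterwards, CbV uses the value of $u$ for free, while CbS may pay again at every use of $x$: one step to copy $u$, plus the cost of evaluating the copy. So we evaluate $u$ once, by value, and \emph{write its cost on the value}. We then replace $x$ with this value, its cost raised by one. Replacing an occurrence of $x$ by $u$ itself now visibly saves one unit.

\myparagraph{Contribution 1: Operational Equivalence.}
This idea gives an evaluator $\ev\cdot$ with two rules, whose control flow is that of CbV. The proof rests on a single inequality,
\[
\ev t\ \geq\ 1+\ev u\qquad\text{whenever $t$ reduces to $u$, in the SSC or in CbV},
\]
where divergence is comparable only to divergence. This one statement does the work of subject reduction and subject expansion for both calculi. It is checked by one short computation for each rewriting rule. The complete proof is in Sections~\ref{s:eval}--\ref{s:equiv}, and it uses no result from the literature. It also covers terms and contexts with explicit substitutions, and shows that weak and strong normalization coincide on closed terms.

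\myparagraph{Contribution 2: Exact Lengths.}
Section~\ref{s:strategy}, on which the main theorem does not depend, shows that each step of the CbS \emph{strategy} of \cite{AL} saves exactly one unit. Hence the strategy induces the same contextual equivalence, and its evaluations are as long as possible.

\myparagraph{Related Work.}
The calculus, the strategy, the notion of answer, and the equivalence and maximality theorems are due to Accattoli and Lancelot. What we add is the proof. Without its numbers, our evaluator is Plotkin's \cite{Plo}. Big-step rules that count CbV steps are standard, see for instance Forster et al.\ \cite{FKR}. Proving termination by a monotone interpretation goes back to Gandy \cite{Gan}. The closest antecedent of our weights is de Vrijer's refinement \cite{dV}, where a simply typed term denotes a functional paired with a number, which measures its longest reduction. Barenbaum and Sottile \cite{BS} obtain a measure for simply typed terms by evaluating them in an auxiliary calculus. Our terms are untyped, so the interpretation is partial, and the theorem is read off its domain. Comparing costs under all closing substitutions is in the spirit of Sands' theory of improvement \cite{San}.

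\section{The Two Calculi}\label{s:calculi}

In this section, we recall from \cite{AL} the definitions needed to state the theorem.

\myparagraph{Terms and Contexts.}
\[
\begin{array}{r@{\qquad}rcl}
\textsc{Terms} & t,u &::=& x\mid \lambda x.t\mid tu\mid t\es xu\\
\textsc{Values} & v &::=& \lambda x.t\\
\textsc{Substitution contexts} & S &::=& \hole\mid S\es xt\\
\textsc{Weak contexts} & W &::=& \hole\mid Wt\mid tW\mid t\es xW\mid W\es xt
\end{array}
\]
The \emph{explicit substitution} (ES) $t\es xu$ binds $x$ in $t$. Terms are taken up to $\alpha$-renaming, $\fv(t)$ is the set of free variables of $t$, and $t\sub xu$ is meta-level substitution. A \emph{$\lambda$-term} is a term without ESs. A general context $C$ is a term with one hole, in any position. Plugging $C\pl t$ may capture variables, and the notation $W\fpl t$ indicates that it does not.

\myparagraph{Rewriting Rules.}
There are four root rules:
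\[
\begin{array}{r@{\qquad}rcll}
\textsc{Multiplicative} & S\pl{\lambda x.t}\,u &\rmul& S\pl{t\es xu}\\
\textsc{Exponential} & W\fpl x\es xu &\rexp W& W\fpl u\es xu\\
\textsc{GC by value} & t\es x{S\pl v} &\rgc& S\pl t & \text{if }x\notin\fv(t)\\
\textsc{$\beta$ by value} & (\lambda x.t)\,v &\rbv& t\sub xv
\end{array}
\]
Bound variables are renamed to avoid captures. Thus $S$ binds no free variable of $u$ in the first rule and none of $t$ in the third, and $x\notin\fv(u)$ in the second. The reduction $\tow$ of the SSC is the closure of the first three rules under weak contexts. The CbV reduction $\tobv$ is the closure of the fourth rule, on $\lambda$-terms, under weak contexts without ESs. Both map closed terms to closed terms.

A term is \emph{weakly normalizing} if it reduces to a normal form, and \emph{strongly normalizing} if all its reduction sequences are finite.

\begin{defi}[Contextual equivalence]
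Two terms $t$ and $u$ are \emph{contextually equivalent} in a calculus if, for every context $C$ of that calculus such that $C\pl t$ and $C\pl u$ are closed, $C\pl t$ is weakly normalizing exactly when $C\pl u$ is. We write $\eqs$ for this relation in the SSC and $\eqv$ for it in CbV.
\end{defi}

\section{Weighted Evaluation}\label{s:eval}

Here, we define the evaluator and prove that it is monotone.

\myparagraph{Weighted Terms.}
A \emph{weighted term} is a $\lambda$-term with a natural number on each abstraction:
\[
p,q,r\ ::=\ x\mid\lambda^kx.p\mid pq\qquad(k\in\mathbb N).
\]
From now on, $v$ and $w$ range over weighted abstractions. For $v=\lambda^kx.p$, its \emph{weight} is $\wt v:=k$, and $n+v:=\lambda^{n+k}x.p$. Erasing all the weights of $p$ gives a $\lambda$-term $p^\circ$. We write $p\geq q$ if $p^\circ=q^\circ$ and every weight in $p$ is at least the corresponding weight in $q$.

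We regard the terms of the SSC as weighted terms, through two abbreviations:
\[
\lambda x.p\ :=\ \lambda^1x.p,\qquad\qquad p\es xq\ :=\ (\lambda^0x.p)\,q .
\]
In particular, $t^\circ$ is the $\lambda$-term obtained by turning the ESs of $t$ into $\beta$-redexes. When $t^\circ$ is in turn regarded as a weighted term, all its weights are $1$, so $t^\circ\geq t$. In the contexts $S$ and $W$, we now allow any weighted term in place of $t$.

\myparagraph{The Evaluator.}
On closed weighted terms, define $\Downarrow$ inductively by:
\[
\frac{}{v\Downarrow v}\qquad\qquad
\frac{p\Downarrow\lambda^kx.r\qquad q\Downarrow w\qquad r\sub x{1+w}\Downarrow v}{pq\Downarrow (k+\wt w)+v}
\]
The rules are deterministic. The \emph{result} $\ev p$ is the $v$ such that $p\Downarrow v$ if there is one, and $\bot$ otherwise. We set $n+\bot:=\bot$ and $\bot\geq\bot$. \emph{No value is comparable with $\bot$.}

\begin{exa}\label{ex}
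Let $\I:=\lambda z.z$. Then $\ev{\I\I}=2+\lambda^2z.z=\lambda^4z.z$, and
\[
\ev{(\lambda x.xx)(\I\I)}=5+\ev{(\lambda^5z.z)(\lambda^5z.z)}=5+(10+\lambda^6z.z)=\lambda^{21}z.z .
\]
\end{exa}

\begin{lem}[Monotonicity]\label{l:mono}
If $p\geq q$ are closed then $\ev p\geq\ev q$.
\end{lem}

\begin{proof}
We show that if $p\Downarrow v$ and $p^\circ=q^\circ$, then $q\Downarrow v'$ for some $v'$ with $v^\circ=v'^\circ$, and that $v\geq v'$ if moreover $p\geq q$. This suffices, since the condition $p^\circ=q^\circ$ is symmetric.

The proof is by induction on the derivation of $p\Downarrow v$. The axiom is immediate. For an application, the \emph{i.h.}\ on the first two premises evaluates the two immediate sub-terms of $q$ to some $\lambda^{k'}x.r'$ and $w'$. The terms $r\sub x{1+w}$ and $r'\sub x{1+w'}$ have the same erasure, so the \emph{i.h.}\ gives the third premise for $q$. If $p\geq q$, then $k\geq k'$, $r\geq r'$, and $w\geq w'$. Hence $r\sub x{1+w}\geq r'\sub x{1+w'}$, and the two results compare as required.
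\end{proof}

\myparagraph{Equations.}
Let $\sigma$ and $\tau$ range over maps from all variables to closed weighted values. For a possibly open $p$, put $\ev p_\sigma:=\ev{p\sigma}$. This depends only on the restriction of $\sigma$ to $\fv(p)$. Define the application $f\cdot g$ of two results as $\bot$ if one of them is $\bot$, and otherwise by
\[
(\lambda^kx.r)\cdot w\ :=\ (k+\wt w)+\ev{r\sub x{1+w}}.
\]
The second rule for $\Downarrow$ then reads:
\begin{align}
\ev{pq}_\sigma&=\ev p_\sigma\cdot\ev q_\sigma, \label{e:app}\\
\ev{p\es xq}_\sigma&=
\begin{cases}
\wt w+\ev p_{\sigma[x\mapsto1+w]}&\text{if }\ev q_\sigma=w,\\
\bot&\text{if }\ev q_\sigma=\bot.
\end{cases}\label{e:es}
\end{align}
Application has the two following properties, the first by definition and the second by Lemma~\ref{l:mono}:
\begin{gather}
(n+f)\cdot g=n+(f\cdot g), \label{e:lin}\\
f\geq m+f'\ \text{ and }\ g\geq n+g'\quad\Longrightarrow\quad f\cdot g\geq(m+n)+(f'\cdot g'). \label{e:mon}
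\end{gather}

\section{Every Step Loses Weight}\label{s:steps}

In this section, we prove the inequality of the introduction. Write
\[
p\succ q\qquad\text{if}\qquad \ev p_\sigma\geq1+\ev q_\sigma\ \text{ for all }\sigma .
\]

\begin{lem}[Weak contexts]\label{l:ctx}
If $p\succ q$ then $W\pl p\succ W\pl q$.
\end{lem}

\begin{proof}
By induction on $W$, it is enough to add one constructor. For $\hole r$ and $r\hole$, use \eqref{e:app} and \eqref{e:mon}. The context $r\es x\hole=(\lambda^0x.r)\hole$ is a special case of the latter. For $\hole\es xr$, use \eqref{e:es}: either both results are $\bot$, or they are $\wt w+\ev p_\tau$ and $\wt w+\ev q_\tau$ for the same $w$ and $\tau$.
\end{proof}

\begin{prop}[Decrease]\label{p:dec}
If $t\tow u$ or $t\tobv u$ then $t\succ u$.
\end{prop}

\begin{proof}
By Lemma~\ref{l:ctx}, only root steps have to be considered. Fix $\sigma$.

Two of the rules involve a substitution context $S$. Apply \eqref{e:es} to the ESs of $S$, from the outermost to the innermost. If one of them gives $\bot$, then $\ev{S\pl p}_\sigma=\bot$ for all $p$, and both sides of these two rules have result $\bot$. So we may assume that there are $n$ and $\tau$ such that
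\[
\ev{S\pl p}_\sigma=n+\ev p_\tau\qquad\text{for all }p,
\]
where $\tau$ differs from $\sigma$ only on the variables bound by $S$. Cases:
\begin{itemize}
\item \emph{Multiplicative}. We have $\ev u_\sigma=\ev u_\tau$ and $\ev{\lambda^1x.t}_\tau=1+\ev{\lambda^0x.t}_\tau$. By \eqref{e:app} and \eqref{e:lin},
\[
\ev{S\pl{\lambda x.t}\,u}_\sigma
=(n+1+\ev{\lambda^0x.t}_\tau)\cdot\ev u_\tau
=1+n+\ev{t\es xu}_\tau
=1+\ev{S\pl{t\es xu}}_\sigma .
\]

\item \emph{GC by value}. The result $\ev{S\pl v}_\sigma=n+v\tau$ has weight $n+1$. Neither $x$ nor a variable bound by $S$ is free in $t$. So, by \eqref{e:es},
\[
\ev{t\es x{S\pl v}}_\sigma=(n+1)+\ev t_\tau=1+\ev{S\pl t}_\sigma .
\]

\item \emph{Exponential}. If $\ev u_\sigma=\bot$ then both sides have result $\bot$. Otherwise, let $w:=\ev u_\sigma$, and let $W'$ be the weak context obtained by applying $\sigma[x\mapsto1+w]$ to the free variables of $W$. By \eqref{e:es},
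\[
\ev{W\fpl x\es xu}_\sigma=\wt w+\ev{W'\pl{1+w}},\qquad
\ev{W\fpl u\es xu}_\sigma=\wt w+\ev{W'\pl{u\sigma}} .
\]
The terms $1+w$ and $u\sigma$ are closed, and $\ev{1+w}=1+w=1+\ev{u\sigma}$. Thus $1+w\succ u\sigma$, and Lemma~\ref{l:ctx} concludes.

\item \emph{$\beta$ by value}. By \eqref{e:app} and Lemma~\ref{l:mono},
\[
\ev{(\lambda x.t)\,v}_\sigma=2+\ev t_{\sigma[x\mapsto1+v\sigma]}\geq1+\ev t_{\sigma[x\mapsto v\sigma]}=1+\ev{t\sub xv}_\sigma .\qedhere
\]
\end{itemize}
\end{proof}

\section{Operational Equivalence}\label{s:equiv}

Here, we check that closed normal forms have a result, and derive the theorem.

\myparagraph{Normal Forms.}
\emph{Answers} are given by $a::=\lambda^1x.p\mid a\es x{a'}$. Every answer has the form $S\pl v$. Let $\#a$ be one plus the number of ESs of $a$ outside abstractions. By \eqref{e:es} and induction on $a$,
\begin{equation}\label{e:ans}
\ev a_\sigma\text{ is a value of weight }\#a,\text{ for every }\sigma .
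\end{equation}

\begin{lem}[Closed normal forms have a result]\label{l:nf}
If $t$ is a closed $\tow$-normal term or a closed $\tobv$-normal $\lambda$-term, then $\ev t\neq\bot$.
\end{lem}

\begin{proof}
By \eqref{e:ans}, it is enough to show that $t$ is an answer. A closed $\tobv$-normal $\lambda$-term is a value, by induction: if it were an application, its two sides would be values and would form a redex. For $\tow$, we show by induction that any normal term $t$ is an answer or has the form $W\fpl x$, which is not closed. Cases:
\begin{itemize}
\item \emph{Variable} or \emph{abstraction}. Immediate.
\item \emph{Application} $t_1t_2$. If $t_1$ were an answer, $t$ would be a multiplicative redex. So $t_1$ has the form $W\fpl x$, and so does $t$.
\item \emph{Substitution} $t_1\es y{t_2}$. If $t_1=W\fpl x$, then $x\neq y$ by normality, so $t$ has this form too. The same holds if $t_2=W\fpl x$. Otherwise $t_1$ and $t_2$ are answers, and so is $t$.\qedhere
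\end{itemize}
\end{proof}

\begin{prop}[Adequacy]\label{p:adeq}
Let $\to$ be $\tow$ or $\tobv$, and let $t$ be a closed term of the corresponding calculus. The following are equivalent:
\begin{enumerate}
\item $\ev t\neq\bot$;
\item $t$ is strongly $\to$-normalizing;
\item $t$ is weakly $\to$-normalizing.
\end{enumerate}
\end{prop}

\begin{proof}
$(1\Rightarrow2)$ By Proposition~\ref{p:dec}, along any reduction sequence from $t$ the results are values of strictly decreasing weight. $(2\Rightarrow3)$ Immediate. $(3\Rightarrow1)$ Let $t\to^*u$ with $u$ normal. Then $\ev t\geq\ev u$ by Proposition~\ref{p:dec}, and $\ev u\neq\bot$ by Lemma~\ref{l:nf}. Hence $\ev t\neq\bot$.
\end{proof}

\begin{thm}[Operational equivalence of CbS and CbV]\label{t:main}
For all terms $t$ and $u$ of the SSC, $t\eqs u$ if and only if $t^\circ\eqv u^\circ$. In particular, $\eqs$ and $\eqv$ coincide on $\lambda$-terms.
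\end{thm}

\begin{proof}
Let $s$ be a closed term. Since $s^\circ\geq s$, Lemma~\ref{l:mono} gives $\ev s\neq\bot$ if and only if $\ev{s^\circ}\neq\bot$. By Proposition~\ref{p:adeq}, $s$ is weakly $\tow$-normalizing if and only if $s^\circ$ is weakly $\tobv$-normalizing.

Now, $(\cdot)^\circ$ preserves free variables and satisfies $(C\pl t)^\circ=C^\circ\pl{t^\circ}$. So $C$ closes and separates $t$ and $u$ in the SSC exactly when $C^\circ$ closes and separates $t^\circ$ and $u^\circ$ in CbV. Every context $C$ of CbV is covered, because it is also a context of the SSC and $C^\circ=C$.
\end{proof}

\section{The Call-by-Silly Strategy and Exact Lengths}\label{s:strategy}

The proof of the main theorem is complete. In this section, we show as a by-product that no weight is wasted along the CbS strategy.

\myparagraph{The Strategy.}
Name, auxiliary, and silly contexts are defined in \cite[Section 11]{AL} by:
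\[
N::=\hole\mid Nt\mid N\es xt,\qquad
A::=\hole\mid a\es xA\mid A\es xt,\qquad
Y::=A\pl N .
\]
As before, we allow weighted terms in them, so that the three classes are stable under substitution of closed values. The strategy ${\toy}\subseteq{\tow}$ consists of the root steps $\rmul$, $\rgc$, and $\rexp N$ in a context $Y$, and of the root steps $\rexp Y$ in a context $A$.

\begin{lem}[Exact decrease]\label{l:exact}
If $t$ is closed, $\ev t\neq\bot$, and $t\toy u$, then $\wt{\ev t}=1+\wt{\ev u}$.
\end{lem}

\begin{proof}
Put $\wt\bot:=\infty$. Call a pair $(p,q)$ \emph{exact} if $\ev p_\sigma=1+\ev q_\sigma$ for all $\sigma$, and \emph{sharp} if $\wt{\ev p_\sigma}=1+\wt{\ev q_\sigma}$ for all $\sigma$. Exact pairs are sharp.

Name contexts preserve exactness, by \eqref{e:app}--\eqref{e:lin}. Auxiliary contexts preserve sharpness. For $\hole\es xr$ this is \eqref{e:es}, and for $a\es x\hole$ we have $\wt{\ev{a\es xp}_\sigma}=\wt{\ev p_\sigma}+\#a$ by \eqref{e:es} and \eqref{e:ans}. So silly contexts turn exact pairs into sharp ones.

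The proof of Proposition~\ref{p:dec} shows that $\rmul$ and $\rgc$ are exact, and that the pair $(1+w,u\sigma)$ of its exponential case is exact. Hence $\rexp N$ is exact and $\rexp Y$ is sharp. All four kinds of $\toy$-steps are therefore sharp.
\end{proof}

\begin{lem}[Normal forms of the strategy]\label{l:ynf}
A closed $\toy$-normal term is $\tow$-normal.
\end{lem}

\begin{proof}
First, \emph{every term $t$ has the form $S\pl v$, has the form $N\fpl x$, or has a $\rmul$ or $\rexp N$ redex in a name context}. This is clear for variables and abstractions. If $t$ is $t_1t_2$ or $t_1\es y{t_2}$, apply the \emph{i.h.}\ to $t_1$. The property of $t_1$ passes to $t$, except when $t=S\pl v\,t_2$ or $t=N\fpl y\es y{t_2}$, and then $t$ is itself such a redex.

Second, \emph{every $\toy$-normal term $t$ is an answer or has the form $Y\fpl x$}. This is clear for variables and abstractions, and for applications it follows from the first claim. If $t=t_1\es y{t_2}$, then $t_1$ is $\toy$-normal and the \emph{i.h.}\ applies to it. If $t_1=Y\fpl x$, then $x\neq y$ by normality, and $t$ has this form too. If $t_1$ is an answer, then $t_1\es y\hole$ is an auxiliary context. So $t_2$ is $\toy$-normal, and its form, given by the \emph{i.h.}, passes to $t$.

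A closed $\toy$-normal term is thus an answer. Outside abstractions, an answer has no variables and no applications, and all its positions are auxiliary contexts. Any $\tow$-step from it would then be a $\rgc$ step of the strategy.
\end{proof}

\begin{thm}[Exact lengths and maximality]\label{t:max}
Let $t$ be a closed term.
\begin{enumerate}
\item \emph{Normalization}: $t$ is weakly $\toy$-normalizing if and only if $\ev t\neq\bot$. Hence $\toy$ also induces the contextual equivalence $\eqs$.
\item \emph{Exact length}: if $\ev t\neq\bot$ and $t\toy^ku$, then $k=\wt{\ev t}-\wt{\ev u}$.
\item \emph{Maximality}: if moreover $t\tow^hu$, then $h\leq k$.
\end{enumerate}
\end{thm}

\begin{proof}
Point 1 follows from ${\toy}\subseteq{\tow}$, Lemma~\ref{l:ynf}, and Proposition~\ref{p:adeq}. Point 2 iterates Lemma~\ref{l:exact}. For Point 3, Proposition~\ref{p:dec} gives $h\leq\wt{\ev t}-\wt{\ev u}$.
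\end{proof}

For instance, the term of Example~\ref{ex} has weight $21$ and its normal form $\I$ has weight $1$, so the strategy takes $20$ steps. This agrees with \cite[Section 12]{AL}, where $6$ multiplicative and $8$ exponential steps lead to an answer with $6$ ESs left to erase.

\section{Conclusions}

The operational equivalence of CbS and CbV comes down to one observation: a silly step changes the cost of a CbV evaluation, but not whether the evaluation ends. Weights on abstractions are enough to record this cost and to see it decrease.

The multi types of \cite{AL} provide more than the equivalence theorem. They give a denotational model, uniform normalization for open terms, and separate counts of multiplicative and exponential steps. We have not recovered these facts. It would be interesting to know whether weights can handle open terms as simply as they handle closed ones.

\end{document}
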